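\documentclass[10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks, citecolor=blue, linkcolor=red]{hyperref}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\bN}{\mathbb{N}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\fF}{\mathfrak{F}}
\newcommand{\fG}{\mathfrak{G}}
\newcommand{\fH}{\mathfrak{H}}
\newcommand{\fM}{\mathfrak{M}}
\renewcommand{\phi}{\varphi}
\newcommand{\Ann}{\operatorname{Ann}_{\mathrm{c}}}
\newcommand{\ran}{\operatorname{ran}}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{example}{Example}

\begin{document}

\title{Cyclic row contractions and reduction of the defect}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{47A13, 47A45 (47B32, 46E22)}

\begin{abstract}
A theorem of Clou\^atre and Timko states that a pure, commuting, cyclic row
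contraction has as a quasi-affine transform the compression of the
Drury--Arveson shift determined by its annihilator. We give a short elementary
proof. A decreasing sequence of positive operators lowers the rank of the
defect to one while keeping a prescribed vector fixed. One application of this
device produces the intertwining operator, and a second one identifies its
kernel. The argument requires no isometric dilation, Wold decomposition,
Beurling-type theorem or factorization theorem. The device applies equally to
non-commuting row contractions and to higher multiplicities.
\end{abstract}

\maketitle

\section{Introduction}

A pure contraction of defect one is unitarily equivalent to a compression of
the unilateral shift. If the contraction is merely cyclic, then some
compression of the shift is still a quasi-affine transform of it, a fact which
underlies the theory of Jordan models \cite{bercovici}. Clou\^atre and Timko
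extended this to several variables
\cite[Theorem 1.1 and Corollary 3.7]{CT}, and the purpose of this paper is to
simplify the proof of their result. The terminology is recalled in
Section~\ref{S:prelim}.

\begin{theorem}[Clou\^atre--Timko]\label{T:main}
Suppose that the commuting row contraction $T=(T_1,\ldots,T_d)$ is pure and
cyclic, and put $\J=\Ann(T)$. Then the compression $M_\J$ of the standard
commuting $d$-shift to $H^2_d\ominus[\J H^2_d]$ is a quasi-affine transform
of $T$.
\end{theorem}

There are two tasks: to construct an operator $X$ with dense range that
intertwines the $d$-shift and $T$, and to show that $\ker X=[\J H^2_d]$. For
the first, the proof in \cite{CT} dilates $T$ to a shift on the full Fock
space, restricts the dilation to a cyclic subspace, applies the
non-commutative Wold decomposition \cite{popescu1989}, and returns to $H^2_d$
through the description of the commutator ideal in \cite{DP}. For the second,
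it invokes the correspondence between ideals and invariant subspaces
\cite[Theorem 2.4]{DRS}, a result of Beurling type (compare \cite{MT}).

One can also assemble a proof by dilating $T$ to a vector-valued
Drury--Arveson space and factoring the cyclic vector there. This moves the
difficulty into a factorization theorem. That of Jury and Martin
\cite[Theorem 1.1]{JM}, refined in \cite{AHMR2}, is deduced from the
non-commutative Beurling theorem. That of Aleman, Hartz, McCarthy and Richter
\cite[Theorem 1.1]{AHMR1} has commutative proofs, which use either Leech's
theorem or kernel estimates for the Sarason function followed by an
approximation argument.

We replace all of these tools by one observation. Put
$\Phi(A)=\sum_k T_kAT_k^*$. If $\Phi(A)\leq A$, then every $A'$ lying between
$\Phi(A)$ and $A$ again satisfies $\Phi(A')\leq A'$. Moreover, $A'$ can be
chosen to agree with $A$ at a given vector and to differ from $\Phi(A)$ by an
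operator of rank at most one. Iterating this choice accomplishes both tasks.
The one general theorem needed is that a decreasing sequence of positive
operators converges strongly.

The ingredients have precedents. Solutions of $\Phi(A)\leq A$, and their
relation to invariant subspaces and intertwining operators, were studied by
Popescu \cite{popescu2003}. The telescoping sum that turns such a solution into
an intertwiner is the familiar Poisson kernel construction
\cite{arveson},\cite{popescu2003}. The passage from $A$ to $A'$ subtracts a
Schur complement, or shorted operator \cite{AT}, and the resulting recursion is
of the Riccati type used in systems theory and spectral factorization (see for
instance \cite{arlinskii},\cite{GL}). Dritschel and Woerdeman \cite{DW} used
Schur complements to obtain inner-outer factorizations on the disc. Finally,
\cite[Section 4]{AHMR1} already uses the factorization of individual functions
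to show that invariant subspaces are generated by multipliers. Our contribution
is the proof of Theorem~\ref{T:main} by way of Lemma~\ref{L:reduction} below,
which we have not found in the literature.

The paper is organized as follows. Section~\ref{S:prelim} collects the
definitions needed to state Theorem~\ref{T:main}. Section~\ref{S:transform}
contains the entire proof. In Section~\ref{S:nc}, we use the same lemma to
recover the versions in \cite[Section 3]{CT} for non-commuting row
contractions and for arbitrary multiplicity.

\section{Preliminaries}\label{S:prelim}

\subsection{Row contractions and quasi-affine transforms}

Fix a positive integer $d$. A $d$-tuple $T=(T_1,\ldots,T_d)$ of bounded
operators on a Hilbert space $\fH$ determines a linear map
\[
\Phi(A)=\sum_{k=1}^d T_kAT_k^*,\quad A\in B(\fH),
\]
which preserves order and strong limits. The tuple is a \emph{row contraction}
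if $\Phi(I)\leq I$, and it is \emph{pure} if in addition
$\langle\Phi^n(I)h,h\rangle\to0$ for every $h\in\fH$. For a multi-index
$\alpha\in\bN^d$, where $\bN=\{0,1,2,\ldots\}$, put
$c_\alpha=|\alpha|!/\alpha!$. If $T_1,\ldots,T_d$ commute, then the multinomial
theorem gives
\begin{equation}\label{Eq:multinomial}
\Phi^n(A)=\sum_{|\alpha|=n}c_\alpha T^\alpha AT^{*\alpha}.
\end{equation}
We write $\eta\otimes\eta$ for the operator
$h\mapsto\langle h,\eta\rangle\eta$.

A vector or a subset of $\fH$ is \emph{cyclic} for $T$ if no proper closed
invariant subspace contains it, and $T$ is \emph{cyclic} if it has a cyclic
vector. A $d$-tuple $T'$ on $\fH'$ is a \emph{quasi-affine transform} of $T$ if
some bounded injective operator $X:\fH'\to\fH$ with dense range satisfies
$XT'_k=T_kX$ for $1\leq k\leq d$.

\subsection{The Drury--Arveson space}

The space $H^2_d$ is the Hilbert space of analytic functions on the open unit
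ball of $\bC^d$ with orthonormal basis $e_\alpha=c_\alpha^{1/2}x^\alpha$,
$\alpha\in\bN^d$. Point evaluations are continuous on it. Its multiplier
algebra is denoted by $\M_d$, and $\phi\in\M_d$ is identified with the
multiplication operator $M_\phi$. The polynomials are weak-$*$ dense in $\M_d$,
as one sees by taking Fej\'er means.

The \emph{standard commuting $d$-shift} is $M_x=(M_{x_1},\ldots,M_{x_d})$. We
have $M_{x_k}^*1=0$ and
$M_{x_k}^*x^\alpha=|\alpha|^{-1}\partial x^\alpha/\partial x_k$ for
$\alpha\neq0$. Hence $\sum_kM_{x_k}M_{x_k}^*$ is the projection onto the
functions vanishing at the origin, and $M_x$ is a row contraction. It is pure
because the adjoints lower degrees and the polynomials are dense.

\subsection{Annihilators}

Let $T$ be a pure commuting row contraction on $\fH$. The statement of
Theorem~\ref{T:main} presupposes the standard functional calculus: the map
$p\mapsto p(T)$ extends from the polynomials to a weak-$*$ continuous
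homomorphism $\M_d\to B(\fH)$ (see \cite{arveson},\cite{popescu2006}). The
\emph{annihilator} $\Ann(T)$ is the kernel of this homomorphism. We use the
calculus only through the following remark. If $X:H^2_d\to\fH$ is bounded and
$XM_{x_k}=T_kX$ for all $k$, then
\begin{equation}\label{Eq:calculus}
XM_\phi=\phi(T)X,\quad\phi\in\M_d,
\end{equation}
since the two sides are weak-$*$ continuous in $\phi$ and agree on polynomials.

For an ideal $\J\subset\M_d$, let $[\J H^2_d]$ be the closed linear span of
$\{\phi f:\phi\in\J,\ f\in H^2_d\}$. Set $H_\J=H^2_d\ominus[\J H^2_d]$ and
\[
M_\J=(P_{H_\J}M_{x_1}|_{H_\J},\ldots,P_{H_\J}M_{x_d}|_{H_\J}).
\]

\section{Transforming the commuting $d$-shift}\label{S:transform}

We begin with the reduction of the defect. Only the case $m=1$ is needed in
this section, but the general case has the same proof.

\begin{lemma}\label{L:reduction}
Let $T$ be a row contraction on $\fH$, and let $E$ be the orthogonal projection
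onto a closed invariant subspace $\fM$. Let $\fG\subset\fM$ be a subspace of
dimension at most $m<\infty$. Then there is an operator $0\leq P\leq E$ which
fixes every vector of $\fG$, and such that $P-\Phi(P)$ is positive and has rank
at most $m$.
\end{lemma}

\begin{proof}
Call an operator $A$ \emph{admissible} if $0\leq A\leq E$, $\Phi(A)\leq A$, and
$A$ fixes every vector of $\fG$. Since $T_kE=ET_kE$, we have
$\Phi(E)=E\Phi(E)E\leq E\Phi(I)E\leq E$. Thus $E$ is admissible.

Given an admissible $A$, put $D=A-\Phi(A)$, let $\Pi$ be the orthogonal
projection onto $D^{1/2}\fG$, and define
\[
A'=\Phi(A)+D^{1/2}\Pi D^{1/2}.
\]
The last summand has rank at most $m$, lies between $0$ and $D$, and agrees
with $D$ on $\fG$. Therefore $A'$ agrees with $A$ on $\fG$, and
$0\leq\Phi(A)\leq A'\leq A$. It follows that $\Phi(A')\leq\Phi(A)\leq A'$, so
$A'$ is admissible.

The sequence defined by $A_0=E$ and $A_{n+1}=A_n'$ is positive and decreasing,
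so it converges strongly to an admissible operator $P$. Then $P-\Phi(P)$ is the
strong limit of the operators $A_{n+1}-\Phi(A_n)$, each of rank at most $m$.
This bound passes to the limit, because an operator $R$ has rank at most $m$
exactly when $\det[\langle Ru_i,v_j\rangle]_{i,j=0}^m=0$ for all vectors
$u_i,v_j$.
\end{proof}

When $T$ is pure, a defect of rank one yields an intertwining operator.

\begin{theorem}\label{T:intertwiner}
Let $T$ be a pure commuting row contraction on $\fH$, let $\fM$ be a closed
invariant subspace, and let $\xi\in\fM$. Then there is a contraction
$X:H^2_d\to\fH$ such that $XM_{x_k}=T_kX$ for $1\leq k\leq d$ and
\[
\xi\in\ran X\subset\fM.
\]
\end{theorem}

\begin{proof}
Apply Lemma~\ref{L:reduction} with $\fG=\bC\xi$ and $m=1$, and write
$P-\Phi(P)=\eta\otimes\eta$. For every $N\geq1$ we have
\[
P=\sum_{n=0}^{N-1}\Phi^n(\eta\otimes\eta)+\Phi^N(P)
\quad\text{and}\quad 0\leq\Phi^N(P)\leq\Phi^N(I).
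\]
Purity and \eqref{Eq:multinomial} now give
\[
\langle Ph,h\rangle
=\sum_{\alpha\in\bN^d}c_\alpha|\langle h,T^\alpha\eta\rangle|^2,
\quad h\in\fH.
\]
Hence $h\mapsto\sum_\alpha c_\alpha^{1/2}\langle h,T^\alpha\eta\rangle e_\alpha$
is a contraction from $\fH$ to $H^2_d$, and its adjoint $X$ satisfies
\[
XX^*=P\quad\text{and}\quad Xx^\alpha=T^\alpha\eta,\quad\alpha\in\bN^d.
\]
The second identity shows that $XM_{x_k}=T_kX$. The first shows that
$\xi=XX^*\xi\in\ran X$. Since $P\leq E$, it also shows that $X^*$ vanishes on
$\fM^\perp$, that is, $\ran X\subset\fM$.
\end{proof}

We obtain Theorem~\ref{T:main} by applying this result first to $T$ and then to
$M_x$.

\begin{corollary}\label{C:main}
Let $T$ be a pure commuting row contraction on $\fH$ with a cyclic vector
$\xi$, and put $\J=\Ann(T)$. Then there is an injective contraction
$H_\J\to\fH$ with dense range which intertwines $M_\J$ and $T$.
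\end{corollary}

\begin{proof}
Let $X$ be given by Theorem~\ref{T:intertwiner} with $\fM=\fH$. Its range is
invariant for $T$ and contains $\xi$, so it is dense. By \eqref{Eq:calculus}, a
multiplier $\phi$ therefore belongs to $\J$ if and only if $XM_\phi=0$. In
particular, $[\J H^2_d]\subset\ker X$.

Conversely, let $f\in\ker X$. The closed subspace $\ker X$ is invariant for
$M_x$, so Theorem~\ref{T:intertwiner} provides a contraction $Z$ on $H^2_d$
which commutes with every $M_{x_k}$ and satisfies
\[
f\in\ran Z\subset\ker X.
\]
Put $\phi=Z1$. Then $Zg=\phi g$ for every polynomial $g$, and hence for every
$g\in H^2_d$ by continuity of point evaluations. Thus $\phi\in\M_d$ and
$Z=M_\phi$. Since $XM_\phi=0$, we have $\phi\in\J$, whence
$f\in\phi H^2_d\subset[\J H^2_d]$.

We have shown that $H_\J=(\ker X)^\perp$. Consequently $X|_{H_\J}$ is
injective, has the same range as $X$, and satisfies
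\[
XP_{H_\J}M_{x_k}|_{H_\J}=XM_{x_k}|_{H_\J}=T_kX|_{H_\J},
\quad 1\leq k\leq d.\qedhere
\]
\end{proof}

The discussion following \cite[Lemma 3.4]{CT} explains why the proof given
there passes through the full Fock space: the restriction of $M_x$ to a cyclic
invariant subspace may have infinite defect. Lemma~\ref{L:reduction} avoids
this obstacle because $P$ need not be a projection. The example used in that
discussion illustrates the point.

\begin{example}
Let $d\geq2$, $T=M_x$ and $\xi=x_1$, and let $\fM$ be the closed invariant
subspace generated by $x_1$. Then $(E-\Phi(E))x^\alpha=x^\alpha/|\alpha|$
whenever $\alpha_1=1$, so $E-\Phi(E)$ has infinite rank. On the other hand,
every admissible $A$ annihilates the constants, so $\Phi(A)x_1=0$ and
$Dx_1=x_1$. Thus $D^{1/2}\Pi D^{1/2}=x_1\otimes x_1$ at each step of the
iteration. We may therefore take $\eta=x_1$, which gives $X=M_{x_1}$ and
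$P=M_{x_1}M_{x_1}^*$. The range of $P$ is dense in $\fM$, but $P\neq E$. \qed
\end{example}

\section{Non-commuting row contractions and higher multiplicities}\label{S:nc}

Commutativity played no role in Lemma~\ref{L:reduction}, so the argument also
yields \cite[Lemma 3.3 and Theorem 3.5]{CT}. Let $\bF_d^+$ be the set of words
in the letters $1,\ldots,d$, including the empty word, and write
$T_w=T_{k_1}\cdots T_{k_s}$ for $w=k_1\cdots k_s$. The full Fock space
$\fF^2_d$ has an orthonormal basis $\{e_w:w\in\bF_d^+\}$, on which the left
creation operators act by $L_ke_w=e_{kw}$.

\begin{theorem}\label{T:nc}
Let $T$ be a pure row contraction on $\fH$ with a cyclic set $\Gamma$. Then
there is a contraction $X:\fF^2_d\otimes\ell^2(\Gamma)\to\fH$ with dense range
such that $X(L_k\otimes I)=T_kX$ for $1\leq k\leq d$. If $T$ is commuting, the
same holds with $H^2_d$ and $M_{x_k}$ in place of $\fF^2_d$ and $L_k$.
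\end{theorem}

\begin{proof}
There are an operator $0\leq P\leq I$ fixing every vector of $\Gamma$ and
vectors $\eta_\gamma\in\fH$ such that
\[
P-\Phi(P)=\sum_{\gamma\in\Gamma}\eta_\gamma\otimes\eta_\gamma.
\]
For finite $\Gamma$, this follows from Lemma~\ref{L:reduction} with $\fM=\fH$.
For infinite $\Gamma$, the dimension of $\fH$ is at most the cardinality of
$\Gamma$. We then take $P=I$ and let the $\eta_\gamma$ be the images of an
orthonormal basis under $(I-\Phi(I))^{1/2}$, padded with zeros if necessary.

Telescoping as in the proof of Theorem~\ref{T:intertwiner}, we find
\[
\langle Ph,h\rangle
=\sum_{\gamma\in\Gamma}\sum_{w\in\bF_d^+}|\langle h,T_w\eta_\gamma\rangle|^2,
\quad h\in\fH.
\]
Let $\{\delta_\gamma\}$ be the standard basis of $\ell^2(\Gamma)$. As before,
the formula $X(e_w\otimes\delta_\gamma)=T_w\eta_\gamma$ defines a contraction
with $XX^*=P$, and it has the required intertwining property. Its range is
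invariant and contains $P\Gamma=\Gamma$, so it is dense. If $T$ is commuting,
group the words according to \eqref{Eq:multinomial} and set
$X(x^\alpha\otimes\delta_\gamma)=T^\alpha\eta_\gamma$ instead.
\end{proof}

In either case, the last paragraph of the proof of Corollary~\ref{C:main} shows
that the compression of the shift to the co-invariant subspace
$(\ker X)^\perp$ is a quasi-affine transform of $T$.

\end{document}
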